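\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of global regularity for axisymmetric,\\
swirl-free Euler flows in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Miller's theorem that axisymmetric, swirl-free
$H^s$ solutions of the Euler equation in $\R^4$, $s>4$, are global, with at
most exponential growth of vorticity, when $\omega^0/r^2\in L^{2,1}$.
We write the stretching rate $u_r/r$ as a Cartesian derivative of the
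velocity and use the complex square $w=(r+iz)^2-a^2$ as a coordinate on the
meridian half-plane. The stretching bound at radius $a$ then reduces to the
formula for the area of a disc. The argument needs no case distinctions, no
axisymmetric Biot--Savart law and no interpolation, and it gives an explicit
constant.
\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal incompressible fluid obey the
Euler equation
\begin{equation}\label{Euler}
\partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
We work in $\R^4$, with $r=(x_1^2+x_2^2+x_3^2)^{1/2}$, $z=x_4$,
$e_r=(x_1,x_2,x_3,0)/r$ and $e_z=e_4$. A vector field is
\emph{axisymmetric and swirl-free} if it has the form
$u=u_r(r,z)e_r+u_z(r,z)e_z$. Equivalently, it commutes with the action of
$O(3)$ on the first three coordinates. Its scalar vorticity is
$\omega=\partial_ru_z-\partial_zu_r$, and the chain rule gives
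\begin{equation}\label{Curl}
\partial_iu_j-\partial_ju_i=0,\qquad
\partial_ju_4-\partial_4u_j=\frac{x_j}{r}\,\omega
\qquad (1\le i,j\le 3).
\end{equation}
For such fields incompressibility reads $\partial_ru_r+\partial_zu_z=-2u_r/r$.
Taking the curl of \eqref{Euler} in the variables $(r,z)$, and using
$u\cdot\nabla r=u_r$, we obtain for $r>0$
\begin{equation}\label{Vort}
(\partial_t+u\cdot\nabla)\omega=2\,\frac{u_r}{r}\,\omega,
\qquad
(\partial_t+u\cdot\nabla)q=0,
\qquad\text{where } q:=\frac{\omega}{r^2}.
\end{equation}
Smoothness only forces $\omega$ to vanish to first order on the axis, so the
transported quantity $q$ is in general unbounded. Miller showed that a
Lorentz norm of $q$ still controls the flow. We give a simpler proof of his
result \cite[Theorem 1.1]{Miller}, which we state with the constant that our
argument produces.

\begin{theorem}\label{Main}
Let $s>4$, and let $u^0\in H^s_{df}(\R^4)$ be axisymmetric and swirl-free,
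with scalar vorticity $\omega^0$.
\begin{enumerate}
\item[(i)] If $\omega^0/r^2\in L^{2,1}(\R^4)$, then \eqref{Euler} has a unique
solution $u\in C([0,\infty);H^s_{df}(\R^4))$ with initial value $u^0$. It
remains axisymmetric and swirl-free, and for every $t\geq 0$,
\begin{equation}\label{Growth}
\|\omega(\cdot,t)\|_{L^\infty}\le\|\omega^0\|_{L^\infty}
\exp\left(\frac{2}{\pi}\left\|\frac{\omega^0}{r^2}\right\|_{L^{2,1}}t\right).
\end{equation}
\item[(ii)] If $|\omega^0(r,z)|\le C'(1+r^2+z^2)^{-2}$ for some constant $C'$,
then $\omega^0/r^2\in L^{2,1}(\R^4)$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{Miller}, everything rests on the inequality
$\|u_r/r\|_{L^\infty}\le C\|q\|_{L^{2,1}}$. The proof there starts from the
axisymmetric Biot--Savart law. It extracts a factor of $r$ from a
cancellation in an angular integral, rescales the resulting kernel, and
measures its level sets in three separate ranges of heights. Two
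observations replace these steps.

First, $u_r/r=\partial_2u_2$ on the hyperplane $x_2=0$. The division by $r$
is thus already built into the Cartesian formula for $\nabla u$, and we may
put absolute values inside the integral at once.

Second, at the point $r=a$, $z=0$, the kernel is then bounded by a multiple
of $1/|w|$, where $w=(r+iz)^2-a^2$. The Jacobian $4(r^2+z^2)$ of this map
dominates the weight $r^2$ in the volume element of $\R^4$. So one change of
variables turns every level set into a subset of a disc, simultaneously for
all heights and all $a$.

Part (ii), which is proved in \cite{Miller} by interpolating between
$L^{7/4}$ and $L^{17/8}$, is read off here from the distribution function.
\end{remark}

\begin{remark}
In four dimensions, global regularity was first obtained for bounded
$\omega^0/r^2$, with some decay, by Choi, Jeong and Lim \cite{CJL} and by
Miller and Tsai \cite{MT}. Lim and Jeong \cite{LJ} later proved a polynomial
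growth bound for such data with compactly supported vorticity. Boundedness
was removed in \cite{Miller} and, contemporaneously, by Shao, Wei and Zhang
\cite{SWZ}, who also treat dimensions five and six. As reported in
\cite[Remark 1.5]{Miller}, their four-dimensional theorem assumes only
$\omega^0/r^2\in L^{2,\infty}$, but its growth bound is triple exponential,
so it does not contain \eqref{Growth}.
\end{remark}

\begin{remark}
The scheme of controlling $u_r/r$ by a conserved Lorentz norm is due to
Danchin \cite{Danchin} in three dimensions and to Miller in four, and
Section~\ref{GlobalSec} is their argument. Bounding $u_r/r$ pointwise by a
potential of $|\omega|/r$, as we do in \eqref{Potential}, goes back in three
dimensions to Shirota and Yanagisawa \cite{SY}. Our kernel $1/|w|$ is
comparable to the kernel of \cite[Lemma 2.4]{Miller}, and the layer-cake
computation \eqref{Cake} is the usual proof of H\"older's inequality in
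Lorentz spaces. Our contribution is the way in which this kernel is reached
and measured. No result of \cite{Miller} is used.
\end{remark}

\subsection{Definitions}

We write $H^s_{df}(\R^4)$ for the divergence-free vector fields in
$H^s(\R^4)$, and $|E|$ for the Lebesgue measure of $E\subset\R^4$. Functions
of $(r,z)$ are regarded as functions on $\R^4$, where the volume element is
$4\pi r^2\diff r\diff z$. The Lorentz norm is normalized as in \cite{Miller}:
\begin{equation}\label{Lorentz}
\|q\|_{L^{2,1}}=2\int_0^\infty m(\lambda)^{1/2}\diff\lambda,
\qquad m(\lambda)=|\{|q|>\lambda\}|.
\end{equation}
By Sobolev embedding, if $u\in H^s(\R^4)$ with $s>4$, then $u$ is $C^2$ and
$\nabla u$ is bounded and Lipschitz.

We quote two classical facts. The first is local existence together with the
Beale--Kato--Majda criterion \cite{Kato,BKM,KP}.

\begin{theorem}\label{Local}
For $s>3$ and $u^0\in H^s_{df}(\R^4)$, equation \eqref{Euler} has a unique
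maximal solution $u\in C([0,T);H^s_{df})\cap C^1([0,T);H^{s-1})$ with initial
value $u^0$. If $T<\infty$, then
$\int_0^T\max_{i,j}\|\partial_iu_j-\partial_ju_i\|_{L^\infty}\diff t=\infty$.
\end{theorem}

The second is the formula for a mixed second derivative of the Newtonian
potential, whose kernel in $\R^4$ is $1/(4\pi^2|x|^2)$. If $f\in L^2(\R^4)$ is
Lipschitz, then
\begin{equation}\label{Newton}
\partial_2\partial_4(-\Delta)^{-1}f(x)=\frac{2}{\pi^2}\,
\mathrm{p.v.}\!\int_{\R^4}\frac{(x_2-y_2)(x_4-y_4)}{|x-y|^6}\,f(y)\diff y.
\end{equation}
See \cite[Chapter III, \S3]{Stein} for this identity in $L^2$. The kernel has
mean zero on spheres and $f$ is Lipschitz, so the truncated integrals converge
uniformly. Hence \eqref{Newton} holds at every point for the continuous
representative of the left side.

\section{Estimate of vortex stretching}

In this section we bound $u_r/r$ in terms of $q=\omega/r^2$. Throughout,
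$u\in H^s_{df}(\R^4)$, $s>4$, is axisymmetric and swirl-free. We fix $a>0$,
let $(r,z)$ denote the cylindrical coordinates of a point $y\in\R^4$, and set
\[
w=w(y)=(r+iz)^2-a^2\in\mathbb{C}.
\]

\begin{proposition}\label{Pointwise}
We have
$\displaystyle\frac{|u_r(a,0)|}{a}\le\frac{1}{\pi^2}\int_{\R^4}\frac{|q|}{|w|}\diff y$.
\end{proposition}

\begin{proof}
Let $f=\partial_2u_4-\partial_4u_2$, which is Lipschitz and in $L^2$. By
\eqref{Curl} and incompressibility,
\[
f(y)=y_2\,r\,q(y),\qquad
-\Delta u_2=\sum_{i=1}^4\partial_i(\partial_2u_i-\partial_iu_2)=\partial_4f.
\]
Thus $\partial_2u_2=\partial_2\partial_4(-\Delta)^{-1}f$. Take $x=(a,0,0,0)$.
Since $u_2(y)=y_2\,u_r/r$, we have $\partial_2u_2(x)=u_r(a,0)/a$. Formula
\eqref{Newton} and the inequality $y_2^2\le|x-y|^2$ now give
\begin{equation}\label{Potential}
\frac{|u_r(a,0)|}{a}
\le\frac{2}{\pi^2}\int_{\R^4}\frac{y_2^2\,|z|\,r\,|q|}{|x-y|^6}\diff y
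\le\frac{1}{\pi^2}\int_{\R^4}\frac{2r|z|\,|q|}{|x-y|^4}\diff y.
\end{equation}
The last numerator is constant on each two-sphere of fixed $(r,z)$, so we may
replace $|x-y|^{-4}$ by its mean over that sphere. There $y_1/r$ is uniformly
distributed in $[-1,1]$, and the mean equals
\[
\frac12\int_{-1}^1\frac{\diff\sigma}{(a^2+r^2+z^2-2ar\sigma)^2}
=\frac{1}{\big((r-a)^2+z^2\big)\big((r+a)^2+z^2\big)}
=\frac{1}{|w|^2}.
\]
Finally, $2r|z|=|\operatorname{Im}w|\le|w|$.
\end{proof}

\begin{lemma}\label{Disc}
For every $\rho>0$ we have $|\{y\in\R^4:|w(y)|<\rho\}|\le\pi^2\rho^2$.
\end{lemma}

\begin{proof}
The map $r+iz\mapsto w$ is injective on the half-plane $r>0$ and has Jacobian
$4(r^2+z^2)$. So $4\pi r^2\diff r\diff z$ is at most $\pi$ times the area
element of the $w$-plane, in which the disc $|w|<\rho$ has area $\pi\rho^2$.
\end{proof}

\begin{theorem}\label{Stretch}
At every point off the axis,
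$\displaystyle\left|\frac{u_r}{r}\right|\le\frac1\pi\,\|q\|_{L^{2,1}}$.
\end{theorem}

\begin{proof}
After a translation in $z$, we may assume that the point is $(a,0)$. Write
$|q|$ and $1/|w|$ as integrals of the indicator functions of their superlevel
sets. By Lemma~\ref{Disc} and \eqref{Lorentz},
\begin{equation}\label{Cake}
\int_{\R^4}\frac{|q|}{|w|}\diff y
\le\int_0^\infty\!\!\int_0^\infty
\min\Big(m(\lambda),\frac{\pi^2}{\tau^2}\Big)\diff\tau\diff\lambda
=2\pi\int_0^\infty m(\lambda)^{1/2}\diff\lambda
=\pi\|q\|_{L^{2,1}}.
\end{equation}
Now apply Proposition~\ref{Pointwise}.
\end{proof}

\section{Global regularity}\label{GlobalSec}

In this section we combine Theorem~\ref{Stretch} with the transport of $q$.

\begin{proof}[Proof of Theorem~\ref{Main}(i)]
Let $u$ be the maximal solution on $[0,T)$ given by Theorem~\ref{Local}. The
Euler equation is invariant under $O(3)$, so by uniqueness $u$ remains
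axisymmetric and swirl-free. Its flow maps are volume-preserving
diffeomorphisms which commute with $O(3)$. They therefore preserve the axis
and its complement.

Because $s>4$, the vorticity is $C^1$ in space and time off the axis, and
\eqref{Vort} holds classically there. The second equation in \eqref{Vort}
shows that $q$ is constant along trajectories. Hence its distribution
function, and with it $\|q\|_{L^{2,1}}$, does not depend on time. By
Theorem~\ref{Stretch},
\[
\left|2\,\frac{u_r}{r}\right|\le
\frac2\pi\left\|\frac{\omega^0}{r^2}\right\|_{L^{2,1}}
\qquad(r>0,\ 0\le t<T).
\]
Integrating the first equation in \eqref{Vort} along trajectories gives
\eqref{Growth} for $t<T$. By \eqref{Curl} we have
$|\partial_iu_j-\partial_ju_i|\le|\omega|$ for all $i,j$, so
Theorem~\ref{Local} forces $T=\infty$.
\end{proof}

\section{Hypothesis verified for decaying data}

In this section we estimate the distribution function $m$ of
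$q=\omega^0/r^2$ one horizontal slice at a time.

\begin{proof}[Proof of Theorem~\ref{Main}(ii)]
The function $\partial_2u^0_4-\partial_4u^0_2=x_2\,\omega^0/r$ is Lipschitz,
say with constant $M$, and it vanishes on $x_2=0$. Evaluating it at
$(0,r,0,z)$ gives $|\omega^0|\le Mr$. We also have
$|\omega^0|\le C'(1+z^2)^{-2}$. So wherever $|q|>\lambda$,
\[
r<\alpha:=\frac{M}{\lambda}
\qquad\text{and}\qquad
r<\beta:=\frac{(C'/\lambda)^{1/2}}{1+z^2}.
\]
The slice of $\{|q|>\lambda\}$ at height $z$ thus lies in a three-dimensional
ball of volume at most $\frac{4\pi}{3}\min(\beta^3,\alpha^2\beta)$.
Integrating in $z$, we find
\[
m(\lambda)\le K\min\big(\lambda^{-3/2},\lambda^{-5/2}\big),
\]
with $K$ depending only on $M$ and $C'$. The square root of the right side is
integrable on $(0,\infty)$, so $q\in L^{2,1}$ by \eqref{Lorentz}.
\end{proof}

\end{document}
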